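\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\one}{\mathbf{1}}

\title{A Simple Proof of the Competition Complexity\\ of Min-Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the min-prophet problem, an online algorithm must select one of a sequence
of independent costs. Azar and Biran recently determined how many copies of
the instance it needs in order to come within a factor $1+\epsilon$ of the
expected minimum of one copy. The answer is $\Theta(\log\log\frac M\epsilon)$
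when the copies arrive in blocks and $\Theta(\log\frac M\epsilon)$ in random
order, while in adversarial order no finite number is enough. Here $M$ bounds
the ratio of the smallest expected cost to the expected minimum.

We give a short, self-contained proof of these results. Our algorithms first
use the target cost itself as a threshold. The expected saving from this phase
pays for a crude second phase, whose analysis is just Markov's inequality.
The proof needs no quantiles, tie-breaking, stochastic dominance or reduction
to maximization. It shows that $\lceil\log_2\log_2\frac M\epsilon\rceil+9$
blocks suffice.
\end{abstract}

\section{Introduction}

A prophet inequality compares two ways of selecting one of $n$ independent
nonnegative random variables $X_1,\ldots,X_n$ with known distributions. An
online algorithm sees the values one at a time and cannot return to a value it
has passed, whereas a prophet sees them all at once. If the values are
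rewards, the algorithm can secure half of the prophet's expected reward
\cite{KS78,SC84}. If they are costs, and one of them must be paid, no constant
factor is achievable \cite{EHLM17}.

\emph{Competition complexity} measures this disadvantage in additional
opportunities. The algorithm receives $k$ independent copies of the instance,
the prophet receives one, and we ask for the least $k$ that brings the
algorithm within a factor $1+\epsilon$ of the prophet. For costs, Azar and
Biran \cite{AB26} answered this question in terms of $\epsilon$ and an upper
bound $M$ on the parameter
\[
  \frac{\min_{i}\E[X_i]}{\E[\min_{i}X_i]}.
\]
Their block-model upper bound is a reduction to the maximization algorithm of
Brustle et al.\ \cite{BCDEFV24}, and it relies on tail estimates from inside
the analysis of that algorithm. Their random-order upper bound is a separate
argument that combines a Chernoff bound, Jensen's inequality and stochastic
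dominance. We derive both upper bounds from one elementary lemma and Markov's
inequality.

\subsection{Our results}

We reprove the characterization of \cite{AB26} in all three arrival models.
Table~\ref{tab} lists the explicit bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lccc@{}}
\toprule
\textbf{Setting} & \textbf{Complexity \cite{AB26}} & \textbf{Lower bound} & \textbf{Upper bound}\\
\midrule
Block, i.i.d. & $\Theta(\log\log\frac M\epsilon)$
 & $\frac14\log\log\frac M\epsilon-\frac12$
 & $\lceil\log\log\frac M\epsilon\rceil+9$\\
Random order & $\Theta(\log\frac M\epsilon)$
 & $\frac12\log\frac M{4\epsilon}$
 & $\lceil 4\log\frac{4M}\epsilon\rceil$\\
Adversarial order & Unbounded & $\infty$ & --\\
\bottomrule
\end{tabular}
\caption{The $(1+\epsilon)$-competition complexity for $M\ge2$ and
$\epsilon\in(0,1)$. The last two columns are proved here. Logarithms are
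base~$2$.}
\label{tab}
\end{table}

\begin{itemize}
\item \textbf{Block model.} The upper bound (Theorem~\ref{thm:block}) allows
arbitrary distributions and an arbitrary order inside each block. The lower
bound (Theorem~\ref{thm:block-lower}) uses i.i.d.\ variables and holds for
every $n\ge2$. For comparison, the algorithm of \cite{AB26} takes about
$3.1\log\log\frac M\epsilon$ blocks.
\item \textbf{Prophet secretary model.} The bounds are
Theorems~\ref{thm:random} and~\ref{thm:random-lower}. The algorithm of
\cite{AB26} takes $16\lceil\log\frac{3M}\epsilon\rceil$ copies.
\item \textbf{Adversarial-order model.} No number of copies guarantees a
ratio below $M$ (Theorem~\ref{thm:adv}).
\end{itemize}

\subsection{Techniques}

\paragraph{Block model.}
Let $Y=\min_iX_i$, let $c=(1+\epsilon)\E[Y]$ be the target cost, and put
$s=\E[(c-Y)^+]$. We measure everything from $c$, in units of $s$. The
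algorithm spends eight blocks waiting for a value below $c$. If $p$ is the
probability that none appears, then these blocks save at least $8ps$ relative
to the target. Afterwards the algorithm raises its threshold doubly
exponentially. Since $c$ exceeds the mean of $Y$, we have $\E[(Y-c)^+]\le s$,
and Markov's inequality shows that this second phase overshoots the target by
at most $8s$ in expectation. It is reached with probability $p$, so the saving
covers the overshoot. We never have to estimate $p$.

Each phase has a precedent. The saving is the surplus term in Samuel-Cahn's
proof of the prophet inequality \cite{SC84}. The second phase is the
constant-competitive rule of \cite[Section~6]{AB26}, shifted by $c$ and
rescaled. The new step is to balance the two, which turns that
constant-competitive rule into a $(1+\epsilon)$-competitive one at the price
of eight blocks.

For the lower bound we keep the truncated Pareto distribution and the affine
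rescaling of \cite{AB26}. One choice of the truncation point handles $M$ and
$\epsilon$ together, in place of two lemmas and a reduction.

\paragraph{Prophet secretary model.}
The same balance works with only two thresholds, $c$ and $c+2s$. As in
\cite{AB26}, the last copy of the variable with the smallest mean serves as a
fallback. The lower bound is that of \cite{AB26}, included for completeness.

\paragraph{Adversarial-order model.}
The random-order instance of \cite{AB26} is also hard in adversarial order, so
we analyze it once and use it twice.

\subsection{Related work}

\paragraph{Min-prophet inequalities.}
After the impossibility result of Esfandiari et al.\ \cite{EHLM17}, Livanos
and Mehta \cite{LM24} obtained distribution-dependent guarantees for i.i.d.\
costs. Li and Wu \cite{LW26} treated bounded costs, and they also use doubly
exponential thresholds and a truncated Pareto lower bound. The parameter $M$
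is due to Azar, Biran and Fiat \cite{ABF26}.

\paragraph{Competition complexity for max-prophet.}
For rewards, the bound $\Theta(\log\log\frac1\epsilon)$ was proved for i.i.d.\
variables in \cite{BCDV24} and for the block model in \cite{BCDEFV24}. Random
order was settled by Ezra and Garbuz \cite{EG24b}.

The simplest earlier analysis of the block model that we know of is also by
Ezra and Garbuz \cite{EG24a}. They hold a constant quantile of the maximum as
the threshold for two blocks, and then square the quantile repeatedly. Like
\cite{BCDEFV24}, they prove approximate stochastic dominance by comparing tail
probabilities over several ranges of values, and quantile thresholds require
some care at atoms. Their conclusion is stronger than a bound on the
expectation, and it covers pairwise independent rewards. Competition
complexity asks only for the expectation, and by bounding it directly we avoid
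all of these steps. The same paper uses the target value as a threshold,
together with a surplus argument, in its bound for adversarial order.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and proves the lemma on savings.
Section~\ref{sec:adv} treats adversarial order, and
Sections~\ref{sec:random} and~\ref{sec:random-lower} treat random order.
Sections~\ref{sec:const}--\ref{sec:block-lower} treat the block model and can
be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$ and $x^+$ for $\max\{x,0\}$.

\paragraph{The min-prophet inequality.}
An instance is a list $X_1,\ldots,X_n$ of independent nonnegative random
variables with known distributions, which may have atoms. Put $Y=\min_iX_i$
and $\mu=\E[Y]$, and number the variables so that $X_1$ has the smallest mean.
We assume $0<\E[X_1]<\infty$, which by independence gives $\mu>0$. The other
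means may be infinite. The \emph{parameter} of the instance is $\E[X_1]/\mu$.

\paragraph{Competition complexity.}
The algorithm is shown $k$ independent copies of the instance, that is, $nk$
\emph{observations}. It learns the index $i$ and the value of each observation
on arrival, and must accept or discard it at once. Its cost $\ALG$ is the one
value it accepts, or $\infty$ if it accepts none. It is $C$-competitive if
$\E[\ALG]\le C\mu$. The $(1+\epsilon)$-competition complexity is the least $k$
for which every instance with parameter at most $M$ has a
$(1+\epsilon)$-competitive algorithm. Unless stated otherwise, $M\ge1$ and
$\epsilon\in(0,1)$, and the instance has parameter at most $M$.

\paragraph{Arrival models.}
In the \emph{block model} the copies arrive one after another, each in an
arbitrary internal order. In the \emph{prophet secretary model} the order of
the $nk$ observations is uniformly random. In the \emph{adversarial-order
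model} it is an arbitrary order fixed before the values are drawn.

\paragraph{Savings below a target.}
Given a target $c>\mu$, define
\[
  s=\E[(c-Y)^+].
\]
Since $s-\E[(Y-c)^+]=c-\mu$, we have
\begin{equation}\label{eq:s}
  s\ge c-\mu>0\qquad\text{and}\qquad s\ge\E[(Y-c)^+].
\end{equation}
The next lemma is the surplus argument of \cite{SC84}, in the form we need.

\begin{lemma}\label{lem:save}
Suppose that each observation in $k$ copies of the instance is \emph{eligible}
with probability $\lambda$, independently of the others and of all values.
Consider the rule that accepts the first eligible value smaller than $c$. Let
$p$ be the probability that it accepts nothing. Let $G$ be $c$ minus the
accepted value, with $G=0$ if there is none. Then, however the observations
are ordered,
\[
  \E[G]\ge \lambda k\,ps .
\]
\end{lemma}

\begin{proof}
For an observation $e$ with value $x$, set $Z_e=(c-x)^+$ if $e$ is eligible
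and $Z_e=0$ otherwise. The $Z_e$ are independent, and they all vanish with
probability $p$. If exactly one of them is positive, it equals $G$. Hence
$G\ge\sum_eZ_e\,\one\{Z_f=0\text{ for all }f\ne e\}$, and so
\[
  \E[G]\ge p\sum_e\E[Z_e]=p\lambda k\sum_{i=1}^n\E[(c-X_i)^+]\ge p\lambda k\,s.
  \qedhere
\]
\end{proof}

\section{Lower bound for adversarial order}\label{sec:adv}

Fix $M\ge2$, $\epsilon\in(0,1)$ and $k\ge1$. Following
\cite[Section~5]{AB26}, let $q=\epsilon/(M-1+\epsilon)$ and
\begin{equation}\label{eq:hard}
  X_1\equiv M,\qquad
  X_2=\begin{cases}
    1-\epsilon&\text{with probability }1-q,\\
    Mq^{-k}&\text{with probability }q.
  \end{cases}
\end{equation}
Then $\mu=1-\epsilon+q(M-1+\epsilon)=1$ and $\E[X_2]\ge Mq^{1-k}\ge M$, so the
parameter is exactly $M$. Call an order \emph{bad} if all copies of $X_1$
precede all copies of $X_2$.

\begin{theorem}\label{thm:adv}
On $k$ copies of \eqref{eq:hard} in a bad order, every online algorithm has
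expected cost at least $M$. Hence no number of copies guarantees a constant
competitive ratio in adversarial order.
\end{theorem}

\begin{proof}
Whether the algorithm accepts a copy of $X_1$ is independent of the copies of
$X_2$. If it does, it pays $M$. If it does not, it pays at least the smallest
copy of $X_2$, whose expectation is at least $q^k\cdot Mq^{-k}=M$.
\end{proof}

\section{Algorithm for random order}\label{sec:random}

We use the standard continuous-time description of random order (see, e.g.,
\cite{EG24b}). The algorithm draws $nk$ independent uniform points of $[0,1]$
and assigns them, in increasing order, to the arrivals. The observations then
have independent uniform arrival times, which are independent of their values.
Set $c=(1+\frac\epsilon2)\mu$ and $s=\E[(c-Y)^+]$.

\begin{algo}\label{alg:random}
Accept the first observation to which one of these rules applies.
\begin{enumerate}
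\item It arrives during $[0,\frac13)$ and its value is smaller than $c$.
\item It arrives during $[\frac13,\frac23)$ and its value is at most $c+2s$.
\item It is the last copy of $X_1$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:random}
If $k\ge4\log\frac{4M}\epsilon$, then Algorithm~\ref{alg:random} is
$(1+\epsilon)$-competitive.
\end{theorem}

\begin{proof}
Let $W$ be the value that rules 1 and 2 would select without rule 3, with
$W=c$ if they select nothing. Let $X^*$ be the value of the last copy of
$X_1$, and let $B$ be the event that the algorithm has not stopped before this
copy arrives. Since $W\ge0$,
\[
  \ALG\le W+X^*\one_B .
\]

Apply Lemma~\ref{lem:save} to rule 1, with $\lambda=\frac13$. Rule 2 comes
into play with probability $p$ and exceeds $c$ by at most $2s$. As $k\ge6$,
\[
  \E[W]\le c-\tfrac k3\,ps+2ps\le c .
\]

Given the arrival times, $B$ is independent of $X^*$, so
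$\E[X^*\one_B]\le M\mu\Pr[B]$. If $B$ occurs, then either all copies of $X_1$
arrive before time $\frac23$, or rule 2 applies to no observation. The first
event has probability $(2/3)^k$. For the second, \eqref{eq:s} and Markov's
inequality give $\Pr[Y\le c+2s]\ge\frac12$. So each copy of the instance,
independently, has probability at least $\frac12\cdot\frac13$ of containing an
observation to which rule 2 applies. Using $(5/6)^4<\frac12$, we get
\[
  \Pr[B]\le(2/3)^k+(5/6)^k\le2\cdot2^{-k/4}\le\frac{\epsilon}{2M}.
\]
Therefore $\E[\ALG]\le c+\frac\epsilon2\mu=(1+\epsilon)\mu$.
\end{proof}

\section{Lower bound for random order}\label{sec:random-lower}

\begin{theorem}\label{thm:random-lower}
Let $M\ge2$ and $k\le\frac12\log\frac M{4\epsilon}$. No algorithm is
$(1+\epsilon)$-competitive on $k$ copies of \eqref{eq:hard} in random order.
\end{theorem}

\begin{proof}
The order is bad with probability $\binom{2k}k^{-1}\ge4^{-k}\ge4\epsilon/M$.
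Given a bad order, the expected cost is at least $M$ by
Theorem~\ref{thm:adv}. In any order the cost is at least $1-\epsilon$. Thus
\[
  \E[\ALG]\ge1-\epsilon+(M-1+\epsilon)\frac{4\epsilon}M>1+\epsilon=(1+\epsilon)\mu.
  \qedhere
\]
\end{proof}

\section{Block model: constant competitive algorithm}\label{sec:const}

This section describes the second phase of our algorithm. It is the rule of
\cite[Section~6]{AB26}, with an arbitrary origin $c$ and unit $s>0$. Let
$b_j=2^{2^j+1}$, so that $b_0,b_1,b_2,\ldots=4,8,32,\ldots$, and let $m\ge0$
be an integer.

\begin{algo}\label{alg:const}
Use $m+1$ blocks, numbered $0,\ldots,m$.
\begin{enumerate}
\item In block $j<m$, accept the first value that is at most $c+b_js$.
\item In block $m$, accept the copy of $X_1$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:const}
If $\E[(Y-c)^+]\le s$ and $\E[X_1]\le c+b_ms$, then Algorithm~\ref{alg:const}
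has expected cost at most $c+8s$.
\end{lemma}

\begin{proof}
By Markov's inequality, $\Pr[Y>c+b_js]\le1/b_j$. The blocks are independent,
so block $j$ is reached with probability at most
$1/(b_0\cdots b_{j-1})=2^{2-j}/b_j$. Given that the algorithm stops in block
$j\le m$, its expected cost exceeds $c$ by at most $b_js$. Hence
\[
  \E[\ALG]-c\le\sum_{j=0}^m\frac{2^{2-j}}{b_j}\,b_js\le8s.\qedhere
\]
\end{proof}

For $M\ge2$, the choice $c=0$, $s=\mu$ and $m=\lceil\log\log M\rceil$ gives an
$8$-competitive algorithm that uses only expectations, as in \cite{AB26}.

\section{Block model: a \texorpdfstring{$(1+\epsilon)$}{(1+epsilon)}-competitive algorithm}\label{sec:block}

Set $c=(1+\epsilon)\mu$, $s=\E[(c-Y)^+]$ and
$m=\max\{0,\lceil\log\log\frac M\epsilon\rceil\}$.

\begin{algo}\label{alg:block}
Use $m+9$ blocks.
\begin{enumerate}
\item In the first eight blocks, accept the first value smaller than $c$.
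\item If there is none, run Algorithm~\ref{alg:const} on the remaining $m+1$
blocks.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:block}
Algorithm~\ref{alg:block} is $(1+\epsilon)$-competitive.
\end{theorem}

\begin{proof}
By \eqref{eq:s}, we have $\E[(Y-c)^+]\le s$ and $s\ge\epsilon\mu$. The latter
gives $\E[X_1]\le M\mu\le\frac M\epsilon s\le b_ms$, so Lemma~\ref{lem:const}
applies to step 2.

Let $p$ be the probability that step 2 is reached. By Lemma~\ref{lem:save}
with $k=8$ and $\lambda=1$, step 1 contributes at most $-8ps$ to
$\E[\ALG-c]$. Step 2 runs on fresh blocks, so by Lemma~\ref{lem:const} it
contributes at most $p\cdot8s$. Therefore $\E[\ALG]\le c=(1+\epsilon)\mu$.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:save} and~\ref{lem:const} do not use the sign of the
variables, so the proof also gives the upper bound of \cite{BCDEFV24} for
rewards $V_i\ge0$ with $0<\E[\max_iV_i]<\infty$. Take $X_i=-V_i$ and
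$c=(1-\epsilon)\mu$, where now $\mu<0$. Then $s\ge\epsilon|\mu|$, so
$\E[X_1]\le0\le c+s/\epsilon$. With
$m=\max\{0,\lceil\log\log\frac1\epsilon\rceil\}$, Algorithm~\ref{alg:block}
collects expected reward at least $(1-\epsilon)\E[\max_iV_i]$.
\end{remark}

\section{Lower bound for the block model}\label{sec:block-lower}

\begin{theorem}\label{thm:block-lower}
For all $n\ge2$, $M\ge2$ and $\epsilon\in(0,1]$, there is an instance of $n$
i.i.d.\ variables, with parameter at most $M$, on which every
$(1+\epsilon)$-competitive algorithm needs at least
$\frac14\log\log\frac M\epsilon-\frac12$ blocks.
\end{theorem}

\begin{proof}
Let $r=(M-1)/\epsilon$ and $\alpha=3/(2n)$. Let $Z$ take values in $[1,r]$,
with $\Pr[Z\ge z]=z^{-\alpha}$ on that interval. Set $X_i=1+\epsilon Z_i$ for
independent copies $Z_i$ of $Z$. All costs lie in $[1,M]$, so the parameter is
at most $M$. Moreover,
\[
  \E[\min_iZ_i]\le1+\int_1^\infty z^{-3/2}\,dz=3 .
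\]
A $(1+\epsilon)$-competitive algorithm therefore has expected cost at most
$(1+\epsilon)(1+3\epsilon)\le1+7\epsilon$. In other words, the draw of $Z$
that it selects has mean at most $7$.

Let $v_t\in[1,r]$ be the smallest mean that an online algorithm can achieve
with $t$ draws of $Z$, if it may also reject them all and pay $r$. Then
$v_0=r$, and backward induction gives
\[
  v_{t+1}=\E[\min\{Z,v_t\}]\ge v_t\Pr[Z\ge v_t]=v_t^{1-\alpha}.
\]
By Bernoulli's inequality, $(1-\alpha)^{n/2}\ge1-\alpha n/2=\frac14$. So if
$k$ blocks suffice, then
\[
  7\ge v_{nk}\ge r^{(1-\alpha)^{nk}}\ge r^{16^{-k}} .
\]
Since $M/\epsilon\le2r$, it follows that
$\log\frac M\epsilon\le1+3\cdot16^k\le4\cdot16^k$. Taking logarithms completes
the proof.
\end{proof}

The cases $\epsilon=1$ and $M=2$ give the two separate lower bounds of
\cite[Section~8]{AB26}.

\section{Conclusion}

We have reproved the three competition-complexity results of Azar and Biran
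from first principles. Both upper bounds follow from the fact that the single
quantity $\E[(c-Y)^+]$ controls what a threshold at the target $c$ saves and
also how far the minimum can overshoot $c$. In random order, the coefficient
of $\log\frac M\epsilon$ lies between $\frac12$ and $4$, and it would be
interesting to determine it.

\end{document}
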